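# Relative leftmost paths and transfinite induction: a short proof of Towsner's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove all seven parts of the main theorem of Towsner's *Partial impredicativity in reverse mathematics*. The four parts about logical strength follow from two short lemmas. One reads an ω-model, together with its Σ¹₁ truth, directly off a relatively leftmost path. The other moves solutions of Π⁰₂ formulas into a model of transfinite induction. The three combinatorial parts use the model from the first lemma. The proof gives optimal indices at all finite levels and derives Kruskal's theorem from the weakest of Towsner's principles.

## 1. Introduction

### Definitions

We follow Simpson [Si]. For a linear order γ, a *γ-jump* of $X$ is a set $X\oplus Y$ whose levels $Y_j$, for $j\in\gamma$, satisfy $Y_j=(X\oplus Y_{<j})'$. For a well-order γ we write it $X^{(\gamma)}$.

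A set is $\Sigma_{\gamma+1}$ in $X$ if it is c.e. in $X^{(\gamma)}$. For λ zero or a limit, it is $\Sigma_\lambda$ in $X$ if it is computable in $X^{(\lambda)}$. The $\Pi_\alpha$ sets are the complements of the $\Sigma_\alpha$ sets.

One sequence is *left of* another if they disagree somewhere and it is smaller at the first disagreement. For a well-order γ, consider:

> **LPP(γ).** Every ill-founded tree $T\subseteq\mathbb N^{<\mathbb N}$ has a path $f$ such that $(T\oplus f)^{(\gamma)}$ exists and computes no path of $T$ left of $f$.

A total function with c.e. graph is computable. So Towsner's $\Sigma_{\gamma+1}$-LPP is LPP(γ), and his $\Sigma_\lambda$-LPP is LPP(λ) for λ zero or a limit. Each of these implies LPP(0). The principle TLPP asserts LPP(γ) for all well-orders γ.

We abbreviate Towsner's $\Pi_\alpha(\Pi^1_1)\text{-TI}_0$ to $\mathrm{TI}_\alpha$. As in [T], it has two meanings.

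* For standard $n\ge1$, the *theory* $\mathrm{TI}_n$ is ACA₀ plus transfinite induction along well-founded partial orders for $\Pi_n(\Pi^1_1)$ formulas. These have $n$ alternating number quantifiers, starting with ∀, in front of a Boolean combination of Π¹₁ formulas.
* For a well-order α, an *ω-model* $M$ of RCA₀ satisfies $\mathrm{TI}_\alpha$ if transfinite induction holds, along every partial order well-founded in $M$, for every set that is $\Pi_\alpha$ in a set Π¹₁-definable over $M$ with parameters.

### The theorem

Towsner's main theorem [T, Theorem 1.1] says the following, over RCA₀.

1. Σ₀-LPP implies ATR₀.
2. Σ₂-LPP implies Kruskal's theorem, with labels in any wqo.
3. $\bigcup_n\mathrm{TI}_n$ proves every $\Sigma_n$-LPP. More precisely, $\mathrm{TI}_{n+2}$ proves $\Sigma_n$-LPP for $n\geq1$.
4. TLPP implies the Nash-Williams theorem.
5. TLPP implies Menger's theorem for countable graphs.
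6. For a well-order α, $\Sigma_{\alpha+2}$-LPP yields a coded ω-model of ACA₀ satisfying $\mathrm{TI}_\alpha$.
7. (In ATR₀.) For a successor well-order α, every ω-model of $\mathrm{TI}_{\alpha+2}$ containing α satisfies $\Sigma_\alpha$-LPP.

We prove the following.

**Theorem.**

* **(A)** RCA₀ + LPP(0) proves ATR₀.
* **(B)** RCA₀ proves: if γ is a well-order and LPP(γ) holds, then every set lies in a coded ω-model of ACA₀ satisfying $\mathrm{TI}_{\gamma+1}$.
* **(C)** ATR₀ proves: if γ is a well-order, then every coded ω-model of $\mathrm{TI}_{\gamma+2}$ containing γ satisfies LPP(γ). For standard $k$, the theory $\mathrm{TI}_{k+2}$ proves LPP($k$).
* **(D)** RCA₀ + LPP(0) proves Kruskal's theorem, with labels in any wqo.
* **(E)** RCA₀ + TLPP proves the Nash-Williams theorem and Menger's theorem for countable graphs.

Parts (A) and (E) are items 1, 4 and 5. Part (D) strengthens item 2. Part (B) improves item 6 by two levels. Part (C) improves items 3 and 7 by one level, an improvement Towsner noted for infinite α.

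### Previous proofs

Towsner builds three different trees for items 1 and 6. For items 3 and 7 he uses towers of trees of finite sets of formulas, with a hierarchy of well-foundedness predicates, developed over two sections.

The simplest later arguments I know are the following.

* Suzuki and Yokoyama [SY1] introduced $\Delta^0_k\beta$-models, from which I take the notion of reflection used below. They showed that a $\Delta^0_{n+2}\beta$-model satisfies $\Sigma_n$-LPP, using the leftmost path through the nodes that are extendible in the model.
* Suzuki [Su] proved, for finite $n\ge2$, that $\Sigma_n$-LPP is equivalent to ω-model reflection for $\Pi^1_{n+1}$ transfinite induction. He passes from a leftmost path to a pseudo-hyperjump [SY2], runs the β-model construction of [Si, VII.2.9] inside an auxiliary model, and recovers Σ¹₁ truth through realizers. His converse produces a path outside the given model of transfinite induction.
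* Freund [Fr] and Suzuki [Su] proved the corresponding equivalence for the arithmetical leftmost path principle.

Item 4 has since been strengthened by other methods: Pakhomov and Soldà [PS] prove the Nash-Williams theorem in ATR₀. We do not use that result.

### What is new

**The path is the model.** We apply LPP to a single tree, whose paths carry a flag for each Π⁰₂ formula. Flags for a fixed sequence of trees are familiar [Ma, FSTY], and resetting later coordinates is Towsner's device. The new point is that, when each formula may refer to earlier coordinates, the flags themselves give jump closure, ATR₀ and Σ¹₁ truth. No hyperjump, auxiliary model or realizers are needed, and one argument covers every γ.

**Relative leftmostness is Π⁰₂ once the next jump is supplied.** A transfinite induction on binary strings therefore puts the path inside the model. This replaces Towsner's towers, and limit levels need no separate treatment.

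I have not found three of the resulting statements in the literature: the optimal finite index in (C), the case $n=1$ of Suzuki's equivalence (Corollary 3), and (D). In (E) the underlying arguments are classical. The saving there is that we need neither Towsner's reduction of minimal paths to leftmost paths nor his coding of waves by paths.

### Facts used

We use these textbook facts.

* **(F1)** "$H$ is a γ-jump of $X$" and "$K=H'$" are Π⁰₂. For well-orders, ACA₀ proves that γ-jumps are unique, and ATR₀ is equivalent to their existence. The γ-jump preserves $\le_T$, and $X^{(\gamma+1)}\equiv_T(X^{(\gamma)})'$.
* **(F2)** Over ACA₀, every Σ¹₁ formula is equivalent to one of the form $\exists Y\psi$ with ψ in Π⁰₂ [Si, V.1.4].
* **(F3)** In a structure satisfying $\Sigma^0_n$ induction, $n\geq 1$, the $\Delta^0_n$-definable sets form a model of RCA₀.
* **(F4)** ACA₀ proves that wqos are closed under finite products, finite unions, and the passage from $P$ to the set $P^*$ of finite words under embedding (Ramsey's theorem and Higman's lemma [Si, X.3]).
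* **(F5)** ACA₀ proves that the Kleene–Brouwer order of a well-founded tree is a well-order, and that no Σ¹₁ formula holds of exactly the well-orders [Si, V.1].

For (E) we start from the same two published reductions as Towsner, due to Marcone and Shafer. They are stated in §5 and §6. No result about relative leftmost paths is assumed.

## 2. One tree: proof of (A) and (B)

We identify functions with their graphs and tuples of sets with their joins.

**Definition.** $M$ *reflects* $H$ if every Π⁰₂ formula $\psi(Y)$ with parameters from $M$ that has an $H$-computable solution has a solution in $M$.

Using a universal formula, list effectively all Π⁰₂ formulas
$$\psi_i(Y)\equiv\forall k\,\exists m\,\theta_i(k,m,Y)\qquad(i\ge1)$$
with number parameters and with set parameters among $Y_0,Y_1,\dots$. Arrange that the set parameters of $\psi_i$ are among $Y_0,\dots,Y_{i-1}$.

Read a function $F\colon\mathbb N\to\mathbb N$ as a sequence of *columns* $(\varepsilon_i,Y_i,u_i)$, by
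$$F(\langle i,0\rangle)=\varepsilon_i,\qquad F(\langle i,k+1\rangle)=2u_i(k)+\chi_{Y_i}(k).$$
We use Cantor's pairing, so every position before $\langle i,0\rangle$ lies in a column $j<i$.

Given $X$, let $T_X$ be the $X$-computable tree whose paths are the functions $F$ satisfying the Π⁰₁ condition
$$Y_0=X\quad\text{and}\quad\forall i\ge1\,\big[\varepsilon_i=0\to\forall k\,\exists m\le u_i(k)\ \theta_i(k,m,Y_i)\big].$$
This tree is ill-founded: take $Y_0=X$ and all $\varepsilon_i=1$.

**Lemma 1** (RCA₀). *Let $F$ be a path of $T_X$, let $F\le_T H$, and suppose $H$ computes no path of $T_X$ left of $F$. Put $M=\{Y_i:i\in\mathbb N\}$.*

*(a) For $i\geq1$ the following are equivalent: $\varepsilon_i=0$; $\psi_i(Y_i)$ holds; $\psi_i$ has a solution in $M$; $\psi_i$ has an $H$-computable solution. In particular, $M$ reflects $H$.*

*(b) $M$ contains $X$ and is closed under join, Turing reducibility and Turing jump.*

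*Proof.* (a) Each condition implies the next. Suppose $\psi_i$ has a solution $Y\le_TH$ but $\varepsilon_i\ne0$. Searching for witnesses gives $u\le_TH$ with $\forall k\,\theta_i(k,u(k),Y)$.

Form $G$ from $F$ by keeping the columns before $i$, replacing column $i$ by $(0,Y,u)$, and making all later columns constantly 1. The requirement on a column involves only that column and earlier ones, so $G$ is a path. It is $H$-computable and left of $F$, a contradiction.

(b) A set computable from $Y_j\oplus Y_k$ is $F$-computable and is the unique solution of a Π⁰₂ formula with parameters $Y_j,Y_k$. By (a), it lies in $M$.

For the jump, view "$n\notin Y_j'$" as a formula $\psi_{p(n)}(Y)$ in which $Y$ does not occur, with $p$ computable. By (a),
$$n\notin Y_j'\iff\varepsilon_{p(n)}=0.$$
So $Y_j'$ exists and is $F$-computable. It too is the unique solution of a Π⁰₂ formula, so it lies in $M$. ∎

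For every $X$, LPP(γ) provides such an $F$, with $H=(T_X\oplus F)^{(\gamma)}$.

**Proof of (A).** Lemma 1(b) gives ACA₀. Given a well-order α and a set $Z$, apply the lemma to $X=\alpha\oplus Z$. Let $\psi_{p(j)}(Y)$, with $p$ computable, say that $Y$ is the jump of $Z$ along $\{i:i\le_\alpha j\}$. We show $\varepsilon_{p(j)}=0$ by induction along α.

Suppose this holds for all $i<_\alpha j$. The hierarchies $Y_{p(i)}$ cohere by uniqueness. So $F$ computes the jump of $Z$ along $\{i:i<_\alpha j\}$, by reading level $i$ from $Y_{p(i)}$. This hierarchy lies in $M$ by (a) and (F1). By (b), so does the hierarchy with one more level. Hence $\varepsilon_{p(j)}=0$.

Reading every level $j$ from $Y_{p(j)}$ now gives $Z^{(\alpha)}$. ∎

*Remark.* Like Towsner in his proofs, we read "Σ₀" as "computable". Reading it as "defined by a bounded formula" changes nothing. In Lemma 1 with $H=F$, let $u(k)$ be least such that it bounds a witness $m$ and the $F$-computations of $\chi_Y(k)$ and $\theta_i(k,m,Y)$. Then the graph of $G$ has a bounded definition from $F$.

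With ATR₀ available, coded ω-models have satisfaction predicates, and Lemma 1(b) says that $M\models\mathrm{ACA}_0$. By (F2) and Lemma 1(a), a Σ¹₁ question about $M$ is answered by a single flag:

> **(†)** $F$ decides the truth in $M$ of any Σ¹₁ formula, uniformly in its number parameters and in the indices of its set parameters.

**Proof of (B).** Given $X$, take $F,H,M$ as in Lemma 1 with $H\ge_TF^{(\gamma)}$. Let $Z$ be Π¹₁-definable over $M$, and let $W$ be $\Pi_{\gamma+1}$ in $Z$. By (†) we have $Z\le_TF$, so the complement of $W$ is c.e. in $H$.

Suppose induction for $W$ fails along a partial order $\prec$ in $M$. Then $\mathrm{field}(\prec)\setminus W$ is nonempty, is c.e. in $H$, and has no minimal element. So $H$ computes a ≺-descending sequence. Being such a sequence is Π⁰₂, so $M$ contains one. ∎

## 3. From induction to leftmost paths: proof of (C)

**Lemma 2.** *Let $M$ be an ω-model of RCA₀ and $K$ a set. Suppose transfinite induction holds for all $K$-computable sets along all partial orders well-founded in $M$. Then $M$ reflects $K$.*

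*Proof.* Write the given formula as $\forall k\,\exists m\,\theta(k,Y{\restriction}m)$ with θ bounded. For a binary string σ, let $v(\sigma)$ be the largest $j\le|\sigma|$ such that
$$\forall k<j\ \exists m\le|\sigma|\ \theta(k,\sigma{\restriction}m).$$
Put $\tau\prec\sigma$ if τ extends σ and $v(\tau)>v(\sigma)$. This partial order lies in $M$.

If $Y\le_TK$ is a solution, then $v$ is unbounded on the initial segments of $Y$. These therefore form a nonempty $K$-computable subset of the field with no ≺-minimal element. By hypothesis, $M$ contains a ≺-descending sequence. Its union is a solution in $M$. ∎

**Proof of (C) for ω-models.** Let $M$ contain γ and satisfy $\mathrm{TI}_{\gamma+2}$. Let $T\in M$ be a tree with a path in $M$.

*Step 1: a path outside $M$.* Let
$$\Lambda=\{\sigma: M\models\text{“some path of $T$ extends σ, and no path of $T$ is left of σ”}\}.$$
The set Λ contains the empty sequence and is closed under initial segments. No member is left of another. Each $\sigma\in\Lambda$ has the extension $\sigma^\frown k\in\Lambda$, where $k$ is least such that a path in $M$ extends $\sigma^\frown k$. So Λ is the set of initial segments of a path $\ell$, and no path in $M$ is left of $\ell$.

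Put $H=(T\oplus\ell)^{(\gamma)}$ and $K=H'$. The set $T\oplus\ell$ is computable in a set $Z$ that is Π¹₁-definable over $M$. Hence $K\le_TZ^{(\gamma+1)}$, and every $K$-computable set is $\Pi_{\gamma+2}$ in $Z$. By Lemma 2, $M$ reflects $K$.

It follows that $H$ computes no path left of $\ell$. Such a path would extend some finite τ left of $\ell$, and by reflection $M$ would contain a path extending τ.

*Step 2: a path inside $M$.* Consider these conditions on a triple $(f,\bar H,\bar K)$:

(i) $f$ is a path of $T$, $\bar H$ is a γ-jump of $T\oplus f$, and $\bar K=\bar H'$.

(ii) For every $e$ and every finite τ left of $f$, there is $m\ge|\tau|$ for which the following fails:
$$\Phi_e^{\bar H}(0),\dots,\Phi_e^{\bar H}(m-1)\text{ converge and form a node of $T$ extending τ.}\tag{$*$}$$

Condition (ii) says exactly that $\bar H$ computes no path left of $f$. Given (i), statement $(*)$ is uniformly Σ⁰₁ in $\bar H$. We may therefore replace it by "$r(e,\tau,m)\in\bar K$" for a fixed computable $r$.

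After this replacement, (i) and (ii) form a Π⁰₂ formula with parameters $T,\gamma\in M$. By Step 1 it has the $K$-computable solution $(\ell,H,K)$. So it has a solution in $M$, which is what LPP(γ) requires. ∎

The coding of $M$ served only to formalize the argument in ATR₀. The same proof applies to any ω-model.

**Proof of (C) for theories.** Let $\gamma=k$ be standard, and let $M$ be any model of the theory $\mathrm{TI}_{k+2}$. Define Λ as above, by the conjunction of a Σ¹₁ and a Π¹₁ formula. Ordinary induction is transfinite induction along $<$, so Λ again determines a definable path $\ell$.

A bounded formula in $\ell$ can be written both as "some long enough $\sigma\in\Lambda$ satisfies it" and as "every long enough $\sigma\in\Lambda$ satisfies it". Absorbing the quantifier on σ into the innermost number quantifier, we see that:

> **(‡)** For $n\geq1$, every $\Pi^0_n$ formula in $\ell$ and sets of $M$ is equivalent to a $\Pi_n(\Pi^1_1)$ formula.

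Let $N$ consist of the classes that are $\Delta^0_{k+2}$ in $\ell$ and sets of $M$. By (‡) and (F3), $N$ is a model of RCA₀ extending $M$ with the same numbers. It contains $H$ and $K$. By (‡), transfinite induction holds for its members along every partial order well-founded in $M$.

Lemma 2 and the rest of Steps 1 and 2 use only these facts and RCA₀ in $N$. So they apply verbatim. ∎

For standard $k$, neither index can be improved. If $\mathrm{TI}_{k+1}$ proved LPP($k$), then by (B) it would prove its own consistency. If RCA₀ + LPP($k$) produced an ω-model of $\mathrm{TI}_{k+2}$, then by (C) it would prove its own consistency.

**Corollary 3.** *Over ATR₀, for a well-order γ, LPP(γ) holds if and only if every set lies in a coded ω-model of $\mathrm{TI}_{\gamma+1}$. Over ACA₀, for standard $n\ge1$, $\Sigma_n$-LPP holds if and only if every set lies in a coded ω-model of ACA₀ with $\Pi^1_{n+1}$ transfinite induction.*

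*Proof.* The first forward implication is (B). For its converse, take a model containing $T$ and a path. Step 1 only needs $M$ to reflect $H$, and $\mathrm{TI}_{\gamma+1}$ ensures this.

For the second equivalence, (†) makes every set that is $\Sigma^1_{n+1}$-definable over $M$ a $\Sigma^0_n$ set in $F$, since the outer $n$ set quantifiers range over indices. So the proof of (B) applies. Conversely, $\Pi_n(\Pi^1_1)$ formulas are $\Pi^1_{n+1}$, so (‡) and Step 1 apply. ∎

## 4. Kruskal's theorem: proof of (D)

Let $Q$ be a wqo. Write a finite ordered $Q$-labelled tree as $q(w)$, where $q$ is the root label and $w$ is the word of immediate subtrees, called *children*. Then $q(w)\le q'(w')$ if either $q(w)\le s$ for some entry $s$ of $w'$, or $q\le q'$ and $w$ embeds in $w'$. The theorem for ordered trees implies the theorem for unordered trees.

A sequence $(x_i)$ is *bad* if there are no $i<j$ with $x_i\le x_j$. Suppose there is an infinite bad sequence of trees. Take $F,M$ from Lemma 1, with $H=F$, such that $M$ contains $Q$ and this sequence.

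An *$M$-wqo* is a quasi-order in $M$ with no infinite bad sequence in $M$. By reflection it has no $F$-computable one. By (F4) in $M$, the $M$-wqos are closed under finite products, finite unions and $P\mapsto P^*$.

Call a finite sequence *extendible* if it begins an infinite bad sequence in $M$. Following Nash-Williams [NW], choose $t_0,t_1,\dots$ so that $(t_0,\dots,t_i)$ is extendible, but $(t_0,\dots,t_{i-1},s)$ is not extendible for any child $s$ of $t_i$. A continuation of least size shows that such a $t_i$ exists, and by (†), $F$ can search for one. So $(t_i)$ is an $F$-computable bad sequence.

Write $t_i=q_i(w_i)$, and let $S$ be the set of all children of the $t_i$.

**Claim 1.** *For each $s\in S$ there is an $M$-wqo $U_s$ of trees containing $\{x\in S:s\not\le x\}$.*

Let $s$ be a child of $t_i$. The sequence $(t_0,\dots,t_{i-1},s)$ is bad and not extendible. So the trees into which none of its terms embeds form an $M$-wqo. Add the finitely many children of $t_0,\dots,t_{i-1}$ to obtain $U_s$.

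If $x$ is a child of $t_j$ with $j\ge i$, then none of $t_0,\dots,t_{i-1}$ embeds in $x$, because $x\le t_j$. So $s\not\le x$ implies $x\in U_s$.

**Claim 2.** *For every $k$ and every $M$-wqo $P$, there is no infinite $F$-computable bad sequence in $P\times S^k$.*

The statement is arithmetical in $F$, so we may use induction on $k$. The case $k=0$ is reflection. Take an $F$-computable bad sequence in $P\times S^{k+1}$, with last coordinates $x_n$.

* Suppose some $s\in S$ has $s\not\le x_n$ for infinitely many $n$. Those terms give an $F$-computable bad sequence in $(P\times U_s)\times S^k$.
* Otherwise each $x_m$ embeds in almost all $x_n$. Then $F$ computes a subsequence along which the $x_n$ are increasing. Its projection to $P\times S^k$ is bad.

Both cases contradict the induction hypothesis.

**Conclusion.** Some $w_i$ fails to embed in infinitely many $w_j$. Otherwise the words would increase along a subsequence, and its root labels would be a bad sequence in $Q$.

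Fix such an $i$, and let $U$ be the union of the $U_s$ for $s$ in $w_i$. A member of $S\setminus U$ lies above every entry of $w_i$. So infinitely many $w_j$ have fewer than $|w_i|$ entries outside $U$. Hence, for some $k$, infinitely many have exactly $k$ such entries. Write each of these as
$$w_j=v_0x_1v_1\cdots x_kv_k,\qquad v_l\in U^*,\quad x_l\in S\setminus U.$$
If the tuple $(q_j,\vec v,\vec x)$ is componentwise below the tuple for $j'$, then $t_j\le t_{j'}$. So these tuples form an $F$-computable bad sequence in $\big(Q\times(U^*)^{k+1}\big)\times S^k$. This contradicts Claim 2. ∎

## 5. The Nash-Williams theorem

After renaming its base, a *barrier* is a family $B$ of nonempty finite subsets of $\mathbb N$, none contained in another, such that every infinite set has an initial segment in $B$. Put $B|X=\{b\in B:b\subseteq X\}$.

Write $b\triangleleft b'$ if, for some infinite $Y$, the sets $b$ and $b'$ are the initial segments in $B$ of $Y$ and $Y\setminus\{\min Y\}$. In that case every element of $b'\setminus b$ exceeds $\max b$.

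An *array* is a map $f\colon B|X\to Q$ with $X$ infinite. It is *bad* if there are no $b\triangleleft b'$ with $f(b)\le f(b')$. The order $Q$ is *$B$-bqo* if it has no bad array on $B$, and *bqo* if this holds for all $B$. The Nash-Williams theorem says that the countable transfinite sequences over a bqo form a bqo.

> **Marcone's reduction** [Ma]. Over ATR₀, the Nash-Williams theorem follows from the statement that $Q^*$ is bqo whenever $Q$ is.

Like Towsner, we prove this statement for each barrier separately. We need the effective clopen Ramsey theorem, and include its proof, following Avigad [Av].

**Lemma 4** (ATR₀). *For each barrier $B$ there is a well-order γ with the following property. If $X$ is infinite and $c$ is a 2-colouring of the pairs $b\triangleleft b'$ in $B|X$, then $(B\oplus X\oplus c)^{(\gamma)}$ computes an infinite $Y\subseteq X$ such that $c$ is constant on the pairs in $B|Y$.*

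*Proof.* Let $C=\{b\cup b':b\triangleleft b'\}$. Every infinite set has exactly one initial segment in $C$, and $b\cup b'$ determines the pair. So regard $c$ as a colouring of $C$, with value 0 where it was undefined. Let $U$ be the well-founded tree of finite sets with no proper initial segment in $C$.

By recursion along the Kleene–Brouwer order of $U$, we extend $c$ to $U$ and define infinite sets $X_\sigma\subseteq X$, decreasing modulo finite sets. At σ, diagonalize to get an infinite $D\subseteq X$ almost contained in all earlier $X_\tau$. If $\sigma\in C$, put $X_\sigma=D$. Otherwise let $c(\sigma)$ be the least colour for which
$$X_\sigma=\{n\in D:n>\max\sigma,\ c(\sigma\cup\{n\})=c(\sigma)\}$$
is infinite.

Now choose $y_0<y_1<\cdots$ with $y_n\in X_\sigma$ for all $\sigma\in U$ contained in $\{y_0,\dots,y_{n-1}\}$. By induction on size, every $\sigma\in U$ contained in $Y=\{y_n:n\in\mathbb N\}$ has colour $c(\emptyset)$.

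Each step of the recursion is given by one fixed arithmetical formula, so $\gamma=\omega\cdot\mathrm{KB}(U)$ suffices. ∎

**Proof of (E), first half.** Suppose $Q$ is $B$-bqo but $Q^*$ has a bad array on $B$. Take γ from Lemma 4. Take $F,H,M$ from Lemma 1 with $H\ge_TF^{(\gamma)}$, such that $M$ contains $B$, $Q$ and this array.

The *$n$th piece* of an array on $B|X$ consists of the first $n$ elements of $X$ and the values of the array on subsets of them. Call a piece *extendible* if it is a piece of a bad array in $M$.

By (†), $F$ computes a chain of extendible pieces $p_0,p_1,\dots$ such that deleting the last letter of a word new in $p_{n+1}$ never gives an extendible piece. To find $p_{n+1}$, take any extendible continuation of $p_n$ and delete such letters for as long as it stays extendible. The union is an $F$-computable bad array $f$ on $B|X$, where $X=\{x_0<x_1<\cdots\}$.

No $f(b)$ is empty, since $b$ has a ◁-successor in $B|X$. Write $f(b)=g(b)^\frown q(b)$ with $q(b)\in Q$. By Lemma 4, $H$ computes an infinite $Y\subseteq X$ such that the truth value of $q(b)\le q(b')$ is constant for $b\triangleleft b'$ in $B|Y$. Since $Q$ is $B$-bqo, that value is "true".

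Let $b^*\in B$ be an initial segment of $Y$, let $x_n=\max b^*$, and put $Z=\{x_0,\dots,x_n\}\cup Y$. On $B|Z$ define
$$h(b)=\begin{cases}g(b)&\text{if }b\subseteq Y,\\ f(b)&\text{otherwise.}\end{cases}$$
To see that $h$ is bad, suppose $b\triangleleft b'$ and $h(b)\le h(b')$.

* If $b\not\subseteq Y$, then $f(b)=h(b)\le h(b')\le f(b')$.
* If $b\subseteq Y$, then $\max b\ge x_n$, since otherwise $b\subsetneq b^*$. Hence $b'\subseteq Y$. So $g(b)\le g(b')$ and $q(b)\le q(b')$, which gives $f(b)\le f(b')$.

Both cases contradict the badness of $f$.

Being a bad array with a given piece is Π⁰₂, and $h\le_TH$. So every piece of $h$ is extendible. But its $(n+1)$st piece is $p_{n+1}$ with the last letter of $f(b^*)$ deleted, a contradiction. ∎

## 6. Menger's theorem

Let $G$ be a countable graph with sets of vertices $A$ and $B$. Menger's theorem says that there are a family of disjoint $A$–$B$ paths and a choice of one vertex from each, such that the chosen vertices meet every $A$–$B$ path.

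A *warp* is a union of disjoint finite or one-way infinite paths, one starting at each vertex of $A$. It is a *wave* if the last vertices of its finite paths meet every $A$–$B$ path. Waves are ordered by inclusion. The set $A$, with no edges, is a wave.

> **Shafer's reduction** [Sh]. ACA₀ proves: if a coded ω-model of Σ¹₁-DC₀ contains $G,A,B$ and satisfies "there is a maximal wave", then Menger's theorem holds for $G,A,B$.

We obtain the model by the pseudohierarchy method of [Si, VIII.4], as Towsner does, but apply it to the tree $T_X$. Compare the characterization of TLPP in [Su].

**Lemma 5** (RCA₀ + TLPP). *For every $X$ there are coded ω-models $M\models\mathrm{ACA}_0$ and $N\models\Sigma^1_1\text{-}\mathrm{DC}_0$ with $X\in M\in N$, such that every Σ¹₁ statement with parameters in $M$ that holds in $N$ holds in $M$.*

*Proof.* Consider the following Σ¹₁ property of a linear order $L$. There exist a path $F$ of $T_{X\oplus L}$, an $L$-jump $H$ of $F$, and the set $H^{(\omega)}$, such that:

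* $H$ computes no path of $T_{X\oplus L}$ left of $F$;
* every nonempty $H^{(\omega)}$-computable subset of $L$ has a least element.

By TLPP and (A), every well-order has this property. By (F5), so does some $L$ with a descending sequence $d_0>d_1>\cdots$. Fix its $F$ and $H$, and take $M$ from Lemma 1.

Let $I=\{a\in L:\forall k\ a<d_k\}$. If a subset of $L$ is arithmetical in $H$ and contains every $d_k$, then its least element lies in $I$. In particular, $I$ is nonempty and has no largest element.

Let $H_{<a}$ be $F$ joined with the levels of $H$ below $a$. Let $N$ consist of the sets computable in $H_{<a}$ for some $a\in I$. Then $N\models\mathrm{ACA}_0$ and $F\in N$, so $M\in N$. Every member of $N$ is $H$-computable. The claim about Σ¹₁ statements therefore follows from (F2) and reflection.

It remains to check dependent choice. Suppose $N\models\forall n\,\forall U\,\exists V\,\eta(n,U,V)$. By (F2) we may absorb the Σ¹₁ witness into $V$ and assume that η is Π⁰₂. Recursively choose the lexicographically least $(a_n,e_n)\in L\times\mathbb N$ such that $\Phi_{e_n}^{H_{<a_n}}$ is a set $Z_n$ satisfying
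$$\eta\Big(n,\bigoplus_{i<n}Z_i,\ Z_n\Big).$$
This recursion does not mention $I$ and is arithmetical in $H$. By induction it never stops, and every $a_n$ lies in $I$.

The set of strict upper bounds of all the $a_n$ contains every $d_k$, so it contains some $a\in I$. Increase $a$ within $I$ so that $H_{<a}$ computes the parameters of η. The whole recursion is then arithmetical in $H_{<a}$, so $\bigoplus_nZ_n\in N$. ∎

**Proof of (E), second half.** Apply Lemma 5 to $X=G\oplus A\oplus B$. List the vertices as $v_0,v_1,\dots$, and define finite subgraphs $P_n$ starting from $P_0=\emptyset$.

If some wave in $M$ contains $P_n$ and $v_n$, take the first such wave. Obtain $P_{n+1}$ by adding to $P_n$ that wave's path from $A$ up to $v_n$. Otherwise put $P_{n+1}=P_n$.

By induction, each $P_n$ lies in a wave $W_n\in M$. The union $W=\bigcup_nP_n$ contains $A$ and is a warp. It is arithmetical in $M$, so $W\in N$.

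*$W$ is a wave.* Let $R$ be an $A$–$B$ path. Since $R$ is finite, some $v_k\in R$ is a last vertex of $W_n$ for infinitely many $n$. Taking such an $n\ge k$ shows that a wave in $M$ contains $P_k$ and $v_k$, so $v_k\in W$. If its path in $W$ continued past $v_k$, it would do so in almost every $W_n$. Hence $v_k$ is a last vertex of $W$.

*$W$ is maximal in $N$.* A strictly larger wave in $N$ would prolong a path of $W$, and so would contain a vertex $v_k\notin W$. The Σ¹₁ statement "some wave contains $P_k$ and $v_k$" would then hold in $N$, hence in $M$. This gives $v_k\in P_{k+1}$, a contradiction.

Shafer's reduction completes the proof. ∎
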